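\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathfrak X}\newcommand{\fS}{\mathfrak S}\newcommand{\fB}{\mathfrak B}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}\newcommand{\cW}{\mathcal W}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\bM}{\mathbb M}\newcommand{\bN}{\mathbb N}\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\Prism}{\mathbf{\Delta}}\newcommand{\pl}{{\Prism,\log}}
\newcommand{\Ob}{\overline{\mathcal O}_{\Prism}}
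\newcommand{\HIG}{\mathrm{HIG}}\newcommand{\Cr}{\mathrm{Cr}}\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Spf}{\mathrm{Spf}}\newcommand{\dlog}{\mathrm{dlog}\,}
\newcommand{\RG}{\mathrm R\Gamma}\newcommand{\rR}{\mathrm R}\newcommand{\rH}{\mathrm H}
\newcommand{\ip}{[\tfrac1p]}\newcommand{\et}{\mathrm{\acute et}}\newcommand{\pd}{\mathrm{pd}}

\begin{document}
\title{Integral Hodge--Tate crystals on semi-stable formal schemes:\\ the global theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\X$ be a semi-stable $p$-adic formal scheme of relative dimension $d$ over $\cO_K$. Min and Wang classified Hodge--Tate crystals on its absolute logarithmic prismatic site by enhanced log Higgs bundles, globally after inverting $p$ and integrally on a chart. We classify the integral crystals and compute their cohomology globally, with no lifting or smallness hypothesis. They are enhanced log Higgs bundles twisted by an explicit class $\kappa$, which refines the Kodaira--Spencer class. For projective $\X$, we prove that integral crystals and untwisted enhanced log Higgs bundles form equivalent categories if and only if $d\le1$ or $\kappa=0$.
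\end{abstract}
\tableofcontents

\section{Introduction}
Hodge--Tate crystals on the prismatic site of Bhatt--Scholze \cite{BS} link Higgs bundles with $p$-adic representations. On a smooth affine formal scheme with coordinates, they are described by Higgs modules in the relative case (cf.\ \cite{Tian}, \cite{BL}), and by Higgs modules with a Sen operator in the absolute case (cf.\ \cite{MW-sm}). Min--Wang \cite{MW} treated semi-stable formal schemes by means of Koshikawa's logarithmic site \cite{Kos}. Their main theorem has two parts. Rational crystals are globally equivalent to enhanced log Higgs bundles with $p$ inverted. On a small affine, this upgrades to an integral equivalence which computes cohomology but depends on the chart.

The rational part has since been carried much further. Ansch\"utz--Heuer--Le Bras \cite{AHLB-a}, \cite{AHLB-b} treated perfect complexes and described the image in generalised representations in the smooth case. Gao--Min--Wang \cite{GMW} obtained the image, the global cohomology comparison and the $\mathbb B_{\rm dR}^+$-version in the semi-stable case.

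Less is known about the integral part, whose globalization is raised as a problem in \cite{MW-sm}. One global description assumes a $\delta$-structure over $\mathrm W(k)$ \cite[Remark 9.2]{BL}. The integral Simpson correspondences of \cite{MW-int} and \cite{SW}, over an algebraically closed field, assume a lifting and a small Higgs field. For a smooth formal scheme over a fixed prism, the Hodge--Tate stack is a gerbe \cite[Proposition 5.12]{BL}, and Cartier duality describes relative crystals as twisted sheaves (cf.\ \cite[Theorem 3.3.3]{Bha}). This is the closest precedent for our classification.

In this paper, we globalise the integral and derived part of the theorem of Min--Wang for every semi-stable formal scheme. In the absolute setting the twist is given by a torsor, for which we find a closed formula. We then determine when the twist can be removed.

\subsection{Main results}
We freely use the notations of Subsection \ref{Notations}. Put $a=\pi E'(\pi)$, let $\cT$ be the log tangent sheaf of $\X$, and let $\cS=\bigoplus_j\cS^j$ be its symmetric algebra. Put $J=\bigoplus_{j\ge1}\cS^j$ and $\cS_N=\cS/J^N$. A Higgs field $\theta$ is the same as an $\cS$-module structure.

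\begin{dfn}[{\cite[Definition 4.1]{MW}}]
An {\bf enhanced log Higgs bundle} is a finite locally free $\cO$-module $L$ with a nilpotent Higgs field $\theta$ and a topologically nilpotent $\cO$-linear endomorphism $\phi$, such that $\phi\xi=\xi(\phi-a)$ for $\xi\in\cT$. It has {\bf level $\le N$} if $J^NL=0$. Using $\cO\ip$ in place of $\cO$ gives {\bf rational} enhanced log Higgs bundles.
\end{dfn}
As $\pi\mid a$, topological nilpotence is equivalent to the condition $\prod_{i<n}(\phi+ia)\to0$ of \cite{MW}. We write $\HIG(L,\theta)$ for the Higgs complex, and $\HIG(L,\theta,\phi)$ for the fibre of its endomorphism given by $\phi+qa$ in degree $q$.

For an integer $N\ge1$, define
\[
\cG_N=\prod_{p^n<N}a^{-1}\cS^{p^n},\qquad e(b)=\exp\Big(\sum_n\frac{b_n}{p^n}\Big)\in\cS_N\ip\quad\text{for } b=(b_n)\in\cG_N,
\]
\[
\cW_N=\{b\in\cG_N: e(b)\in\cS_N\},\qquad \cQ_N=\cG_N/\cW_N .
\]
Put $\cG=\varprojlim\cG_N$ and $\cQ=\cQ_\infty=\varprojlim\cQ_N$. For a rational enhanced log Higgs bundle $\cH$, let $\Lat(\cH)$ be the \'etale sheaf of finite locally free $\cO$-lattices in $\cH$ stable under $\theta$ and $\phi$. The group $\cQ$ acts on it by $L\mapsto e(b)L$ (Lemma \ref{Lem-Q}).

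Let $\Box=(T_i)$ and $\Box'$ be two charts on the same affine. Lift $T_1,\dots,T_d$ to sections $t_1,\dots,t_d$ of the log structure of the prism $\fS_{\Box'}$. Define $c(\Box',\Box)=(c_n)_{n\ge0}\in\cG$ by
\begin{equation}\label{Equ-c}
c_0=-\sum_{i=1}^d\frac{\partial_{\Box'}\log t_i}{a}\,\xi_i,\qquad
c_n=\sum_{i=1}^d\frac{1-\varphi^n(t_i)/t_i^{p^n}}{\varphi^n(E)}\,\xi_i^{p^n}\quad(n\ge1).
\end{equation}
Numerators and denominators are reduced modulo $E$. For $n\geq 1$, the reduction of $\varphi^n(E)$ is a unit multiple of $p$, so $c_n\in\cS^{p^n}$.

We show that $c$ is a cocycle with values in $\cQ$ (Proposition \ref{Prop-lattice}). It therefore defines a $\cQ$-torsor $\cP$ on $\X_{\et}$, with a section $[\Box]$ for each chart, such that $[\Box']=c(\Box',\Box)+[\Box]$. For $1\le N\le\infty$, let $\cP_N$ be the induced $\cQ_N$-torsor and $\kappa_N\in\rH^1(\X_{\et},\cQ_N)$ its class. Put $\kappa=\kappa_\infty$.

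\begin{dfn}
A {\bf twisted enhanced log Higgs bundle} is a pair $(\cH,L)$, where $\cH$ is a rational enhanced log Higgs bundle and $L:\cP\to\Lat(\cH)$, $\sigma\mapsto L_\sigma$, is a $\cQ$-equivariant map. Morphisms are morphisms of rational objects which respect every $L_\sigma$.
\end{dfn}

\begin{thm}[Theorems \ref{Thm-class} and \ref{Thm-coh}]\label{Intro-A}
Let $\X$ be a semi-stable $p$-adic formal scheme over $\cO_K$. There is a canonical equivalence $\bM\mapsto(M(\bM),L(\bM))$ from $\mathrm{Vect}((\X)_{\pl},\Ob)$ to the category of twisted enhanced log Higgs bundles. Here $M$ is the rational functor of Min--Wang, and $L_{[\Box]}$ is their local integral equivalence. Moreover, there is a functorial quasi-isomorphism
\[\RG((\X)_{\pl},\bM)\simeq\check{\mathrm C}(M(\bM),L(\bM)),\]
where the right side is the explicit twisted \v Cech--Higgs complex of Definition \ref{Dfn-Cech}.
\end{thm}

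We next ask whether the theorem of Min--Wang holds integrally without a twist. Let $\HIG_N(\X)$ be the category of enhanced log Higgs bundles of level $\le N$. Let $\Cr_N(\X)$ be the category of Hodge--Tate crystals $\bM$ of level $\le N$, meaning that $M(\bM)$ has level $\le N$. For $N=\infty$ there is no condition. We call an equivalence {\bf exact} if it preserves and reflects surjections.

\begin{thm}[Propositions \ref{Prop-suff}, \ref{Prop-curve} and \ref{Prop-nec}]\label{Intro-B}
Let $\X$ have relative dimension $d$, and let $1\le N\le\infty$.

$(1)$ If $\kappa_N=0$, there is an exact equivalence $F:\Cr_N(\X)\to\HIG_N(\X)$ with $F\ip=M$. For $\bM$ of level $\le N-d$, one has $\rR\nu_*\bM\simeq\HIG(F(\bM),\theta,\phi)$.

$(2)$ If $d=1$, there is always a tensor equivalence $F:\Cr_\infty(\X)\to\HIG_\infty(\X)$ with $F\ip=M$.

$(3)$ If $\kappa_N\ne0$ and $\X$ is projective, there is no exact equivalence between $\Cr_N(\X)$ and $\HIG_N(\X)$. If in addition $d\ge2$, there is no equivalence at all. Without projectivity, the same holds for the corresponding Zariski stacks.

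In particular, for projective $\X$, the categories $\mathrm{Vect}((\X)_{\pl},\Ob)$ and $\HIG^{\log}_*(\X,\cO_\X)$ of \cite{MW} are equivalent if and only if $d\le1$ or $\kappa=0$.
\end{thm}
In (3), the equivalence is not assumed to be linear, monoidal or compatible with $M$. The classes can be computed in examples.

\begin{prop}[Subsection \ref{SS-ex}]\label{Intro-C}
$(1)$ For $2\le N\le p$, the class $\kappa_N$ vanishes if and only if the Kodaira--Spencer sequence
\begin{equation}\label{Equ-KS}
0\to(\cO/a)\,\dlog\pi\to\widehat\Omega^1_{\X/\mathrm W(k),\log}\to\widehat\Omega^1_{\X/\cO_K,\log}\to0
\end{equation}
splits. It does so if $\X$ is the base change of a smooth formal scheme over $\mathrm W(k)$.

$(2)$ For the minimal regular model of the Tate curve $\mathbb G_m/\pi^{m\mathbb Z}$, one has $\kappa_N=0$ if and only if $(m/a)^j/j!\in\cO_K$ for all $j<N$. Thus $\kappa=0$ if and only if $v_p(m/a)\ge\frac1{p-1}$.

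$(3)$ If $\X$ is the minimal regular model of a smooth projective geometrically connected curve of genus $\ge2$ with semi-stable reduction, then $\kappa_{p+1}\ne0$.

$(4)$ If $\kappa_N(\X)\ne0$, then $\kappa_N(\X\times\mathbb P^n)\ne0$.
\end{prop}
An object of rank $\le N$ has level $\le N$. So when \eqref{Equ-KS} splits, $M$ upgrades to an integral equivalence in all ranks $\le p$. On the other hand, the full untwisted statement has counterexamples over every $K$ and in every dimension $d\ge2$.

\begin{rmk}
Several ideas come from characteristic $p$. The bound $N\le p$, the loss of $d$ in Theorem \ref{Intro-B}(1) and the use of truncated Koszul resolutions parallel the work of Ogus--Vologodsky \cite{OV}. Gluing by exponentials of the Higgs field appears in Lan--Sheng--Zuo \cite{LSZ}. We do not claim that the equivalence in Theorem \ref{Intro-B}(1) is monoidal, or that the range $N-d$ is always optimal.
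\end{rmk}

\subsection{Notations}\label{Notations}
Let $\cO_K$ be a complete discrete valuation ring of mixed characteristic $(0,p)$ with perfect residue field $k$. Fix a uniformizer $\pi$ with Eisenstein polynomial $E\in\fS=\mathrm W(k)[[u]]$. We regard $\fS$ as the Breuil--Kisin log prism, and trivialise Breuil--Kisin twists by $E$. The formal scheme $\X$ is semi-stable, quasi-compact, separated and of pure relative dimension $d$, with its canonical log structure. We write $\cO=\cO_\X$ and $\Omega=\widehat\Omega^1_{\X/\cO_K,\log}=\cT^\vee$. The site $(\X)_{\pl}$ is that of \cite[Definition 2.4]{MW}, and $\nu$ is the projection of its topos to $\X_{\et}$. A {\bf crystal} means a Hodge--Tate crystal, that is, a vector bundle over $\Ob$.

A {\bf chart} $\Box$ on an affine $U=\Spf(R)\in\X_{\et}$ is an \'etale map
\[\cO_K\langle T_0,\dots,T_r,T_{r+1}^{\pm1},\dots,T_d^{\pm1}\rangle/(T_0\cdots T_r-\pi)\to R.\]
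Let $\xi_1,\dots,\xi_d$ be the basis of $\cT$ dual to $\dlog T_1,\dots,\dlog T_d$. The chart gives a log prism $\fS_\Box$ over $\fS$ lifting $R$, in which $T_0\cdots T_r=u$ and $\varphi(T_i)=T_i^p$. Let $\partial_\Box$ be its continuous $\mathrm W(k)$-linear log derivation with $\partial_\Box\log T_0=1$ and $\partial_\Box\log T_i=0$ for $i\ge1$. Then $\partial_\Box E\equiv a\bmod E$.

For a log prism $\fB$ with underlying prism $(B,I)$, put $\bar B=B/I$. A section $t$ of its log structure satisfies $\varphi(t)=t^p(1+p\delta_{\log}(t))$, so $\varphi^n(t)/t^{p^n}$ is a well-defined element of $1+pB$.

\subsection{Organizations}
Section 2 recalls the local theory and compares the equivalences attached to two charts. Section 3 proves Theorem \ref{Intro-A}. Section 4 proves Theorem \ref{Intro-B} and computes the examples.

\section{Change of charts}
\subsection{Review of the local theory}
For a crystal $\bM$ put $L_\Box(\bM)=\bM(\fS_\Box)$. A morphism $f:\fS_\Box\to\fB$ induces an isomorphism $f^*:L_\Box(\bM)\otimes_R\bar B\cong\bM(\fB)$. Given also $f':\fS_{\Box'}\to\fB$, put $\varepsilon(f,f')=(f^*)^{-1}f'^*$. We use the following results from \cite[\S\S3.1--3.2]{MW}.

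\begin{thm}[Min--Wang]\label{Thm-MW}
Let $\Box$ be a chart on $U=\Spf(R)$.

$(1)$ The prism $\fS_\Box$ covers the final object, both for $(U)_{\pl}$ and for the relative site $(U/\fS)_{\pl}$. Modulo $E$, the terms of both \v Cech nerves are $p$-completed free pd-algebras over $R$. The absolute self-coproduct, with its two maps $f_0,f_1$, reduces to $R\{X,Y_1,\dots,Y_d\}^\wedge_{\pd}$, where
\[X=\frac{1-f_1(u)/f_0(u)}{f_0(E)},\qquad Y_i=\frac{1-f_1(T_i)/f_0(T_i)}{f_0(E)}.\]
Likewise, the \v Cech nerve $\fS^\bullet$ of $\fS$ consists of covers of $\fS$, and $\bar\fS^m=\cO_K\{X_1,\dots,X_m\}^\wedge_{\pd}$.

$(2)$ The functor $L_\Box$ is an equivalence from crystals on $U$ to enhanced log Higgs bundles on $U$. The operators are determined by
\[\varepsilon(f_0,f_1)=\exp\Big(\sum_iY_i\xi_i\Big)(1-aX)^{-\phi/a},\qquad(1-aX)^{-\phi/a}:=\sum_nX^{[n]}\prod_{i<n}(\phi+ia).\]

$(3)$ The cohomology of $\bM$ on $(U/\fS)_{\pl}$ and on $(U)_{\pl}$ is computed functorially by $\HIG(L_\Box(\bM),\theta)$ and $\HIG(L_\Box(\bM),\theta,\phi)$, respectively. The sheaves $\rR^q\nu_*\bM$ are coherent.
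\end{thm}
By the formula in (2), $L_\Box$ respects \'etale localisation, tensor products and duals, with $\theta$ and $\phi$ acting by the Leibniz rule.

\subsection{The rational comparison}
Call $\fB\in(U)_{\pl}$ {\bf torsion free} if $\bar B$ has no $p$-torsion. This property passes to covers. The rule $x\mapsto x-E\,\partial_\Box(x)/a$ is a ring map $\fS_\Box\to(\fS_\Box/E^2)\ip$ which kills $E$. So it induces a $\mathrm W(k)$-algebra map
\[s_\Box:R\to(\fS_\Box/E^2)\ip,\qquad s_\Box(T_i)=T_i\quad(1\le i\le d).\]

Let $\fB$ be torsion free, with maps $f:\fS_\Box\to\fB$ and $f':\fS_{\Box'}\to\fB$. Then $fs_\Box-f's_{\Box'}$ is a $\mathrm W(k)$-linear derivation from $R$ to the $p$-complete torsion free module $a^{-1}I/I^2$. It kills $\cO_K$, because $\Omega^1_{\cO_K/\mathrm W(k)}$ is torsion. Ordinary and log differentials agree after inverting $p$, so we may write
\[fs_\Box-f's_{\Box'}=f(E)\,Y(f,f'),\qquad Y(f,f')\in\cT(U)\otimes_R\bar B\ip.\]
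Let $\lambda(f,f')\in\bar B^\times$ be the class of $f'(E)/f(E)$. It equals $1-aX$, where $X$ is the image of $X_1$ under the map $\fS^1\to\fB$ given by $f$ and $f'$. For a third map $f''$ we have
\begin{equation}\label{Equ-Y}
Y(f,f'')=Y(f,f')+\lambda(f,f')Y(f',f''),\qquad\lambda(f,f'')=\lambda(f,f')\lambda(f',f'').
\end{equation}

For an enhanced log Higgs bundle $L$ on $U$, define an automorphism of $L\otimes\bar B\ip$ by
\[\rho_L(f,f')=\exp(Y(f,f'))\,\lambda(f,f')^{-\phi/a}.\]
The binomial series $\lambda^{-\phi/a}$ is multiplicative in $\lambda$, and $\lambda^{-\phi/a}\xi=\lambda\xi\lambda^{-\phi/a}$ for $\xi\in\cT$. Hence \eqref{Equ-Y} gives
\begin{equation}\label{Equ-rho}
\rho_L(f,f')\rho_L(f',f'')=\rho_L(f,f'').
\end{equation}
If $\Box=\Box'$, then $Y(f,f')$ is the image of $\sum Y_i\xi_i$. In this case Theorem \ref{Thm-MW}(2) says that $\varepsilon(f,f')=\rho_{L_\Box(\bM)}(f,f')$.

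\begin{prop}\label{Prop-tau}
Let $\bM$ be a crystal on $U$, and put $L=L_\Box(\bM)$, $L'=L_{\Box'}(\bM)$. There is a unique isomorphism $\tau:L'\ip\to L\ip$ such that
\[\varepsilon(f,f')=\rho_L(f,f')\,\tau\]
for all torsion free $\fB$ and all $f,f'$. It commutes with $\theta$ and $\phi$. These isomorphisms satisfy the cocycle condition, are functorial, and respect tensor products and \'etale localisation.
\end{prop}
\begin{proof}
Put $\tau(f,f')=\rho_L(f,f')^{-1}\varepsilon(f,f')$. If $g:\fS_\Box\to\fB$ is another map, then
\[\varepsilon(g,f')=\varepsilon(g,f)\varepsilon(f,f')=\rho_L(g,f)\varepsilon(f,f').\]
By \eqref{Equ-rho}, $\tau(f,f')$ is therefore independent of $f$.

Choose a cover $f':\fS_{\Box'}\to\fB_0$ admitting a map $f$ from $\fS_\Box$. By this independence, the two pullbacks of $\tau(f,f')$ to $\fB_0\widehat\otimes_{\fS_{\Box'}}\fB_0$ agree. So it descends to an isomorphism $\tau$ over $R\ip$. The required identity for any $\fB$ can be checked on its cover $\fB\widehat\otimes_{\fS_{\Box'}}\fB_0$, where it holds by independence again. Uniqueness is clear.

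Now let $\fB$ be a cover of the self-coproduct of $\fS_{\Box'}$ which admits a map $f$ from $\fS_\Box$. From $\varepsilon(f,f_1')=\varepsilon(f,f_0')\varepsilon(f_0',f_1')$ and \eqref{Equ-rho} we get
\[\rho_L(f_0',f_1')\,\tau=\tau\,\rho_{L'}(f_0',f_1').\]
This identity already holds over $R\{X,Y_1,\dots,Y_d\}^\wedge_{\pd}\ip$. Its linear terms show that $\tau$ commutes with $\theta$ and $\phi$. The remaining assertions follow from \eqref{Equ-rho} and uniqueness.
\end{proof}
Thus the $L_\Box(\bM)\ip$ glue to a rational enhanced log Higgs bundle $M(\bM)$. From now on we regard $L_\Box(\bM)$ as a section of $\Lat(M(\bM))$.

\begin{rmk}
This is the gluing of \cite[Theorem 4.10]{MW}, which is obtained through the period sheaf $\cO\mathbb C$. There, $x\in L_\Box(\bM)$ is identified with
\[\exp\Big(\sum_i\frac{\log([T_i^\flat]/T_i)}{E([\pi^\flat])}\,\xi_i\Big)f^*x,\qquad f(u)=[\pi^\flat],\quad f(T_i)=[T_i^\flat].\]
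The exponent is the derivation $(fs_\Box-\iota)/f(E)$, where $\iota:R\to\cO\mathbb B^+_{\rm dR}/\mathrm{Fil}^2$ is the structure map. So the exponents for two charts differ by $Y(f,f')$, and the identifications are compatible with $\tau$. The proofs below do not use this remark.
\end{rmk}

\subsection{The integral comparison}
Let $D$ be the derivation of $\cS$ which is multiplication by $j$ on $\cS^j$. For a series $g$ with constant term $1$, acting on a rational enhanced log Higgs bundle, we have
\begin{equation}\label{Equ-conj}
\phi\,g=g\,(\phi-aD\log g).
\end{equation}
Let $\ell(g)$ be the sequence of components of $D\log g$ in degrees $1,p,p^2,\dots$. Then $\ell$ is a homomorphism, $D\log e(b)=\sum_nb_n$ and $\ell(e(b))=b$.

Recall that the Artin--Hasse series $\mathrm{AH}(x)=\exp(\sum_nx^{p^n}/p^n)$ has coefficients in $\mathbb Z_{(p)}$, and that
\begin{equation}\label{Equ-AH}
\exp\Big(\sum_n\frac{w_n}{p^n}\Big)=\prod_j\mathrm{AH}(x_j)\qquad\text{if}\qquad w_n=\sum_{j\le n}p^jx_j^{p^{n-j}}.
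\end{equation}

\begin{lem}\label{Lem-Q}
Let $N<\infty$.

$(1)$ A section $b$ of $\cG_N$ lies in $\cW_N$ if and only if $b_n=\sum_{j\le n}p^jx_j^{p^{n-j}}$ for some $x_j\in\cS^{p^j}$.

$(2)$ If $g\in\cS_N$ has constant term $1$, then $\ell(g)\in\cW_N$.

$(3)$ The kernel of $\cQ_{N+1}\to\cQ_N$ is $a^{-1}\cS^N/N\cS^N$ if $N$ is a power of $p$, and is zero otherwise. On an affine $U$, the map $\cG(U)\to\cQ(U)$ is surjective and every $\cQ$-torsor has a section.

$(4)$ The rule $L\mapsto e(b)L$ is an action of $\cQ$ on $\Lat(\cH)$. It factors through $\cQ_N$ if $\cH$ has level $\le N$.
\end{lem}
\begin{proof}
(1) The equations have a unique solution $x_j\in\cS^{p^j}\ip$, and $e(b)=\prod_j\mathrm{AH}(x_j)$. This is integral if all $x_j$ are. Otherwise, the first non-integral $x_j$ makes its component of degree $p^j$ non-integral.

(2) Write $g=\prod_{j\ge1}(1-y_j)^{-1}$ with $y_j\in\cS^j$, and apply (1) with $x_j=y_{p^j}$.

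(3) The kernel is read off from (1). On an affine, one then lifts step by step, since coherent sheaves have no higher cohomology.

(4) The lattice $e(b)L$ is stable under $\phi$ by \eqref{Equ-conj}, as $a\sum b_n$ is integral. The rest is clear.
\end{proof}

\begin{prop}\label{Prop-lattice}
The image of $c(\Box',\Box)$ in $\cQ(U)$ is independent of the lifts $t_i$ and satisfies the cocycle condition. For every crystal $\bM$,
\[L_{\Box'}(\bM)=e(c(\Box',\Box))\,L_\Box(\bM).\]
\end{prop}
\begin{proof}
Choose a cover $f':\fS_{\Box'}\to\fB$ and a map $f:\fS_\Box\to\fB$ in the relative site, so that $\lambda(f,f')=1$. The sections $f'(t_i)$ and $f(T_i)$ of the integral log structure of $\fB$ agree modulo $E$. So there is a unique $z_i\in B$ with
\[f'(t_i)=f(T_i)(1-Ez_i).\]
Since $s_{\Box'}(T_i)=t_i(1-E\,\partial_{\Box'}\log t_i/a)$, we obtain
\[Y(f,f')=\sum_i\bar z_i\xi_i-c_0.\]

Next, apply $\varphi^n$ to the equation defining $z_i$. As $\varphi(T_i)=T_i^p$, this gives
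\[1-\varphi^n(E)\varphi^n(z_i)=(1-Ez_i)^{p^n}f'\big(\varphi^n(t_i)/t_i^{p^n}\big).\]
Reducing modulo $E$, we find $c_n=\sum_i\overline{\varphi^n(z_i)}\,\xi_i^{p^n}$ for $n\ge1$. Therefore
\begin{equation}\label{Equ-key}
e(c(\Box',\Box))\exp(Y(f,f'))=\prod_{i=1}^d\exp\Big(\sum_{n\ge0}\overline{\varphi^n(z_i)}\,\frac{\xi_i^{p^n}}{p^n}\Big).
\end{equation}
The $\delta$-structure gives a map $B\to\mathrm W(B)$ sending $z_i$ to a Witt vector with ghost components $\varphi^n(z_i)$. By \eqref{Equ-AH}, the right side of \eqref{Equ-key} is thus a unit of $\bar B[[\xi_1,\dots,\xi_d]]$. This is the classical integrality lemma of Dieudonn\'e--Dwork.

The map $\varepsilon(f,f')$ is an isomorphism of lattices over $\bar B$. Proposition \ref{Prop-tau} and \eqref{Equ-key} now give
\[L_{\Box'}\otimes\bar B=\exp(-Y(f,f'))(L_\Box\otimes\bar B)=\big(e(c(\Box',\Box))L_\Box\big)\otimes\bar B.\]
As $R\ip\cap\bar B=R$ by faithful flatness, the equality of lattices follows.

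For three charts, take a cover in the relative site receiving all three prisms. By \eqref{Equ-Y} and \eqref{Equ-key}, the series
$e\big(c(\Box'',\Box')+c(\Box',\Box)-c(\Box'',\Box)\big)$
has coefficients in $R\ip\cap\bar B=R$. This is the cocycle condition. The same argument applies to two choices of lifts.
\end{proof}

\section{Globalizations}
\subsection{Hodge--Tate crystals as twisted Higgs bundles}
By Proposition \ref{Prop-lattice}, the torsor $\cP$ is well defined, and $[\Box]\mapsto L_\Box(\bM)$ extends uniquely to an equivariant map $L(\bM):\cP\to\Lat(M(\bM))$.

\begin{thm}\label{Thm-class}
The functor $\bM\mapsto(M(\bM),L(\bM))$ is an equivalence from crystals to twisted enhanced log Higgs bundles. For $\sigma\in\cP_N(U)$, the functor $L_\sigma:\Cr_N(U)\to\HIG_N(U)$ is an exact equivalence.
\end{thm}
\begin{proof}
Both categories satisfy \'etale descent, so we may work on a chart $\Box$. An equivariant map from a trivial torsor is determined by its value on one section. Thus evaluation at $[\Box]$ identifies twisted objects with untwisted ones, and our functor becomes the equivalence of Theorem \ref{Thm-MW}(2).

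By Lemma \ref{Lem-Q}(4), the same observation applies to $\sigma$ in level $\le N$. Locally $L_\sigma=e(b)L_\Box$, which is functorially isomorphic to $L_\Box$ as an $\cS$-module. Hence $L_\sigma$ is exact.
\end{proof}
In particular, crystals of level $\le1$ are simply vector bundles with a topologically nilpotent endomorphism.

\subsection{The prismatic cohomology}
For a crystal $\bN$, put $\bN^\theta=L_\sigma(\bN)\cap\ker\theta$. This coherent sheaf is independent of $\sigma$, because $e(b)$ acts as the identity on $\ker\theta$. Put $Z(\bN)=[\bN^\theta\xrightarrow{\phi}\bN^\theta]$, and extend $Z$ to complexes by totalisation.

\begin{lem}\label{Lem-beta}
For $U$ admitting a chart $\Box$, there is a morphism $\beta:Z(\bN)(U)\to\RG((U)_{\pl},\bN)$. It is given by a zigzag of chain maps which is independent of $\Box$ and functorial in $\bN$ and $U$. If a direct system $(\bN_n)$ satisfies
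\begin{equation}\label{Equ-acyc}
\varinjlim_n\rH^q(\HIG(L_\Box(\bN_n),\theta))=0\quad\text{for all }q>0,
\end{equation}
then $\varinjlim_n\beta$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Descent along $\fS^\bullet$ gives a spectral sequence
\[E_1^{m,q}=\rH^q((U/\fS^m)_{\pl},\bN)\Rightarrow\rH^{m+q}((U)_{\pl},\bN),\]
together with a natural map $E_1^{\bullet,0}\to\RG((U)_{\pl},\bN)$. The cohomology over $\fS^m$ is computed by the base change to $\fS^m$ of the relative \v Cech nerve of $\fS_\Box$. The $\cO_K$-module $\bar\fS^m$ is topologically free. The Higgs cohomology groups are finite over $R$, so have bounded $p$-power torsion. Theorem \ref{Thm-MW} therefore gives
\[E_1^{m,q}=\rH^q(\HIG(L_\Box(\bN),\theta))\,\widehat\otimes_{\cO_K}\bar\fS^m.\]
Under \eqref{Equ-acyc}, finite generation shows that for $q>0$ each of these groups maps to zero far enough along the system. So only the row $q=0$ survives in the colimit.

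It remains to compare this row with $Z(\bN)(U)$. Put $P=\bN^\theta(U)$ and $A=\bar\fS^1=\cO_K\{X\}^\wedge_{\pd}$. The latter is a Hopf algebra for the law $X+X'-aXX'$. The row $E_1^{\bullet,0}$ is the cobar complex of $P$ with the coaction $(1-aX)^{-\phi/a}$. This identification is independent of the chart by Proposition \ref{Prop-tau}, since $\exp(Y(f,f'))$ fixes $P$. Consider
\[0\to P\xrightarrow{(1-aX)^{-\phi/a}}P\widehat\otimes A\xrightarrow{\phi-(1-aX)\partial_X}P\widehat\otimes A\to0.\]
Let $A$ coact on the last two terms through their second factor. As $(1-aX)\partial_X$ is an invariant derivation, this is a complex of comodules. Modulo $\pi$, the last map sends $\sum x_nX^{[n]}$ to $\sum(\phi x_n-x_{n+1})X^{[n]}$, and $\phi$ is nilpotent. So the complex is exact modulo $\pi$. Its terms are complete and torsion free, so it is exact. Finally, the cobar complex of the induced comodule $P\widehat\otimes A$ is a resolution of $P$. This gives a functorial zigzag of quasi-isomorphisms between $E_1^{\bullet,0}$ and $[P\xrightarrow\phi P]$.
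\end{proof}

Let $\cK_n$ be the Koszul complex truncated in total degree $<n$. Its term in degree $-q$ is $\cS_{n-q}\otimes\wedge^q\cT$, where $\cS_j=0$ for $j\le0$. Let $\cS$ act on the first factor, and let $\phi$ be $-a$ times the total degree. The Koszul complex is exact in each positive total degree, so $\cK_n\to\cO$ is a resolution in $\HIG_n(\X)$.

For a section $\sigma$ of $\cP_n$, define a complex of crystals
\[\bD_{\sigma,n}=\big(L_\sigma^{-1}(\cK_n)\big)^\vee.\]
It is a bounded resolution of $\Ob$. For a section $\sigma$ of $\cP$, these resolutions form a direct system in $n$.

\begin{lem}\label{Lem-res}
Let $U$ admit a chart $\Box$, let $\bM$ be a crystal on $U$, and let $\sigma_0,\dots,\sigma_s\in\cP(U)$. Then $\beta$ induces a quasi-isomorphism
\[\varinjlim_nZ(\bM\otimes\bD_{\sigma_0,n}\otimes\cdots\otimes\bD_{\sigma_s,n})(U)\simeq\RG((U)_{\pl},\bM).\]
\end{lem}
\begin{proof}
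Each complex inside $Z$ resolves $\bM$, so it suffices to check \eqref{Equ-acyc} term by term. We may let the index in the factor $\bD_{\sigma_0,n}$ tend to infinity first. As $L_{\sigma_0}\cong L_\Box$ on underlying $\cS$-modules, we are reduced to showing that $\varinjlim_n\Hom_R(\cS_n(U),L)$ has no higher Higgs cohomology for a nilpotent Higgs module $L$.

This colimit is the module of pd-polynomials in $Y_1,\dots,Y_d$ with coefficients in $L$. The components of its Higgs field are $\xi_i-\partial_{Y_i}$. Conjugation by the pd-polynomial $\exp(\sum Y_i\xi_i)$ turns them into $-\partial_{Y_i}$. The pd Poincar\'e lemma finishes the proof.
\end{proof}

Fix an \'etale cover $V\to\X$ by a finite disjoint union of affines with charts. The $(s+1)$-fold fibre product $V^s$ carries $s+1$ induced families of charts $\Box_0,\dots,\Box_s$.

\begin{dfn}\label{Dfn-Cech}
For a twisted enhanced log Higgs bundle $(\cH,L)$, consider the complexes of homomorphisms over $V^s$
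\[C^s_n=\Hom_{\cS}\Big(\bigotimes_{j=0}^se(c(\Box_0,\Box_j))\cK_n,\ L_{[\Box_0]}\Big)\ \subset\ \Hom_{\cS}\big(\cK_n^{\otimes(s+1)}\ip,\cH\big).\]
Tensor products are over $\cO$, and $\phi$ acts on homomorphisms by the commutator. The restriction maps and the augmentations $\cK_n\to\cO$ define coface maps in $s$. The {\bf twisted \v Cech--Higgs complex} is
\[\check{\mathrm C}(\cH,L)=\mathrm{Tot}\,\varinjlim_n\,[C_n^\bullet\xrightarrow{\phi}C_n^\bullet].\]
\end{dfn}

\begin{thm}\label{Thm-coh}
The coface maps preserve the lattices $C_n^\bullet$, and there is a functorial quasi-isomorphism $\check{\mathrm C}(M(\bM),L(\bM))\simeq\RG((\X)_{\pl},\bM)$.
\end{thm}
\begin{proof}
By Proposition \ref{Prop-lattice}, $L_{\Box_0}(L_{\Box_j}^{-1}\cK_n)=e(c(\Box_0,\Box_j))\cK_n$. Since $L_{\Box_0}$ is a tensor functor,
\[C^s_n=(\bM\otimes\bD_{[\Box_0],n}\otimes\cdots\otimes\bD_{[\Box_s],n})^\theta(V^s).\]
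The cofaces are induced by restriction and by the maps of crystals $\Ob\to\bD_{[\Box_j],n}$, so they preserve these lattices. Lemma \ref{Lem-res} identifies $\varinjlim_n[C_n^s\xrightarrow\phi C_n^s]$ with $\RG((V^s)_{\pl},\bM)$, compatibly with cofaces. The result follows by \'etale descent.
\end{proof}

\section{Removing the twist}
\subsection{Sufficient conditions}
\begin{prop}\label{Prop-suff}
Let $\sigma\in\cP_N(\X)$. Then $L_\sigma$ is an exact equivalence with $L_\sigma\ip=M$. For $\bM$ of level $\le N-d$, there is a functorial quasi-isomorphism $\HIG(L_\sigma(\bM),\theta,\phi)\simeq\rR\nu_*\bM$.
\end{prop}
\begin{proof}
The first assertion is in Theorem \ref{Thm-class}. For the second, we may assume $N<\infty$. As $\cS$-linear maps commute with every $e(b)$, we have
\[(\bM\otimes\bD^q_{\sigma,N})^\theta=\mathcal Hom_{\cS}(\cS_{N-q}\otimes\wedge^q\cT,L_\sigma(\bM))=L_\sigma(\bM)\otimes\Omega^q.\]
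The last equality uses the bound on the level. Here $\phi$ acts as $\phi+qa$, and the differential is $\theta$ up to sign. So $\beta$ sheafifies to a global morphism
\[\HIG(L_\sigma(\bM),\theta,\phi)\cong Z(\bM\otimes\bD_{\sigma,N})\to\rR\nu_*(\bM\otimes\bD_{\sigma,N})\simeq\rR\nu_*\bM.\]
Locally, $\sigma$ lifts to $\cP$. By the same computation, the system $Z(\bM\otimes\bD_{\sigma,n})$ is constant for $n\ge N$. Now apply Lemma \ref{Lem-res}.
\end{proof}

\begin{prop}\label{Prop-curve}
If $d=1$, there is a tensor equivalence $F:\Cr_\infty(\X)\to\HIG_\infty(\X)$ with $F\ip=M$.
\end{prop}
\begin{proof}
Choose a dense smooth affine open $V\subset\X$ with a chart $\Box$. We claim that for every $\cH$ and every \'etale $U$, the restriction
\[\Lat(\cH)(U)\to\Lat(\cH)(U\times_\X V)\]
is bijective. We may assume that $U=\Spf(R)$ and $\cH(U)=L_0\ip$ with $L_0$ free. Write $U\times_\X V=\Spf(R')$. As $R/\pi$ is reduced and $V$ is dense, $R=R\ip\cap R'$. This proves injectivity.

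Given a stable lattice $L'$ over $R'$, put $L=\cH(U)\cap L'$. It is stable and lies between $p^nL_0$ and $p^{-n}L_0$ for some $n$. It restricts to $L'$, as one sees in the coherent sheaf $p^{-n}L_0/p^nL_0$. The module $L/\pi$ embeds in $L'/\pi$, so none of its nonzero elements is killed by a maximal ideal of $R$. Thus $L$ has depth $2$ at all maximal ideals. Since $R$ is regular of dimension $2$, $L$ is projective. The claim follows.

Consequently, both twisted and untwisted lattices in $\cH$ extend uniquely from $V$ to $\X$. A rational morphism respects them if it does so over $V$. Define $F(\bM)$ to be the lattice in $M(\bM)$ which extends $L_\Box(\bM|_V)$. This is an equivalence by Theorem \ref{Thm-class}. It respects tensor products by uniqueness of the extension.
\end{proof}

\subsection{The obstruction}
Until the proof of Proposition \ref{Prop-nec}, assume that $\X$ is projective or affine. Let $\cL$ be an ample line bundle, taken to be $\cO$ in the affine case. For a coherent sheaf $\cF$, the module $\rH^0(\cF)$ is finite over $\Gamma=\rH^0(\cO)$, and $\cF\otimes\cL^m$ is globally generated and acyclic for $m\gg0$.

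We need coherent twisted objects. By Lemma \ref{Lem-Q}(3), we can choose a finite affine open cover $(U_i)$, sections $\sigma_i\in\cP(U_i)$, and $b_{ij}\in\cG(U_i\cap U_j)$ with $\sigma_i=b_{ij}+\sigma_j$ and $b_{ii}=0$. An object of $\cA_N$ consists of the following data. On each $U_i$, it has a coherent sheaf $A_i$ with a nilpotent Higgs field of level $\le N$ and a topologically nilpotent $\phi$ satisfying $\phi\xi=\xi(\phi-a)$. On overlaps, it has $\cS$-linear isomorphisms $\alpha_{ij}:A_j\to A_i$ such that
\[\phi\,\alpha_{ij}=\alpha_{ij}\Big(\phi-a\sum_nb_{ij,n}\Big),\qquad\alpha_{ij}\alpha_{jl}=e(b_{ij}+b_{jl}-b_{il})\,\alpha_{il}.\]
All coefficients in these equations are integral. The category $\cA_N$ is noetherian abelian, has coherent $\mathcal Hom$ sheaves, and is untwisted over each $U_i$. Its simple objects are the residue fields of closed points, with $\theta=\phi=0$.

By Theorem \ref{Thm-class} and \eqref{Equ-conj}, the locally free objects of $\cA_N$ form $\Cr_N(\X)$, via $A_i=L_{\sigma_i}$ and $\alpha_{ij}=e(b_{ij})$. Replacing every $b_{ij}$ by $0$ gives a category $\cA_N^0$, whose locally free objects form $\HIG_N(\X)$.

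\begin{lem}\label{Lem-gen}
Every object of $\cA_N$ or $\cA_N^0$ is a quotient of a locally free object.
\end{lem}
\begin{proof}
Give $\cS_n$ the operator $\phi=-aD$. We first construct crystals $\bE_n$ of level $\le n$ with surjections $L_{\sigma_i}(\bE_n)\to\cS_n$ on all $U_i$. In the case of $\cA_N^0$, one uses $\cS_n$ itself instead.

Take $\bE_1=\Ob$. Given $\bE_n$, let $\mathbb O_n$ be the crystal $(\cO,0,-na)$, and put $\mathcal E^q=\rR^q\nu_*(\bE_n^\vee\otimes\mathbb O_n)$. For $m\gg0$, the Leray spectral sequence shows that $\mathcal E^1\otimes\cL^m$ is generated by finitely many global extension classes. Together they define an extension
\[0\to(\mathbb O_n\otimes\cL^m)^{\oplus t}\to\bE_{n+1}\to\bE_n\to0,\]
and pullback to $\bE_{n+1}$ kills the sheaf $\mathcal E^1$. Hence, on $U_i$, the extension $0\to\cS^n\to\cS_{n+1}\to\cS_n\to0$ splits after pullback to $L_{\sigma_i}(\bE_{n+1})$. The resulting map $L_{\sigma_i}(\bE_{n+1})\to\cS_{n+1}$ is surjective by Nakayama's lemma.

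Now let $A$ have level $\le n$, with $n\le N$ finite. The sheaves $\bigoplus_lJ^lA_i/J^{l+1}A_i$ glue to a coherent sheaf $\cF$ with an endomorphism $\phi$. Choose $c$ such that $\pi^c\cF$ is torsion free. Some power of $\phi$ maps $\cF$ into $\pi^{c+1}\cF$, and so lies in $\pi\,\mathrm{End}(\cF)$. Apply Cayley--Hamilton to the finite $\Gamma$-module $\mathrm{End}(\cF)$, and raise the resulting polynomial to the $n$-th power. We get a monic $\chi\in\Gamma[x]$, congruent modulo $\pi$ to a power of $x$, such that $\chi(\phi)$ kills every $A_i$.

Put $\bE=\bE_n\otimes(\cO[x]/\chi,0,x)$. For $v\in A_i(U_i)$, the rule $s\otimes x^j\mapsto s\phi^jv$ is a morphism $\cS_n\otimes\cO[x]/\chi\to A_i$ whose image contains $v$. So $\mathcal Hom(\bE,A)\otimes\bE\to A$ is surjective. It remains to write the coherent sheaf $\mathcal Hom(\bE,A)$ as a quotient of a vector bundle.
\end{proof}

\begin{lem}\label{Lem-ext}
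Let $F:\HIG_N(\X)\to\Cr_N(\X)$ be an equivalence.

$(1)$ If $F$ is exact, it extends to an equivalence $\cA_N^0\to\cA_N$.

$(2)$ If $d\ge2$, then $F$ is exact.
\end{lem}
\begin{proof}
Let $\cA$ be either abelian category, and $\mathcal C$ its subcategory of locally free objects. Give both the topology in which surjections are covers. By Lemma \ref{Lem-gen} and the comparison lemma \cite[III, 4.1]{SGA}, they have the same sheaves. So $A\mapsto\Hom(-,A)|_{\mathcal C}$ is an exact fully faithful functor from $\cA$ to abelian sheaves on $\mathcal C$. Its image consists of the cokernels of maps between representable sheaves. This description depends only on $\mathcal C$ and its surjections, which proves (1).

For (2), we show that $f:L\to L''$ in $\mathcal C$ is surjective if and only if all its pullbacks exist in $\mathcal C$. One direction is clear. Suppose that $f$ is not surjective, and let $Q$ be a simple quotient of its cokernel. By Lemma \ref{Lem-gen}, there is $g:L'\to L''$ in $\mathcal C$ with image $\ker(L''\to Q)$. We get an exact sequence in $\cA$
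\[0\to A\to L\oplus L'\to L''\to Q\to0.\]
The residue field $Q$ has projective dimension $d+1\ge3$, so $A$ is not locally free. But a fibre product of $f$ and $g$ in $\mathcal C$ would represent the same sheaf as $A$, and hence be isomorphic to $A$. So it does not exist.
\end{proof}

\begin{lem}\label{Lem-inv}
Assume $d\ge1$ and $N\ge2$. Let $F:\HIG_N(\X)\to\Cr_N(\X)$ be an exact equivalence. For finite $n\le N$, each $L_\sigma(F(\cS_n))$ is an invertible $\cS_n$-module.
\end{lem}
\begin{proof}
We use Gabriel's method \cite{Gab} of recovering a ring from its finite length modules. For a closed point $x$, let $\Lambda_x$ be the ring of series $\sum_{|I|<N}\xi^If_I(\phi)$, where $f_I\in\widehat\cO_x[[\phi]]$. Here the $\xi_i$ form a local basis of $\cT$, commute with each other, and satisfy $f(\phi)\xi_i=\xi_if(\phi-a)$. This is a complete local ring, with maximal ideal $\mathfrak n_x$. In both $\cA_N^0$ and $\cA_N$, the objects supported at $x$ are the $\Lambda_x$-modules of finite length.

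Extend $F$ by Lemma \ref{Lem-ext}. On simple objects, it induces a bijection $x\mapsto y$ of closed points. The module $\Lambda_x/\mathfrak n_x^j$ is the projective cover of the simple module among modules of Loewy length $\le j$. So there are compatible isomorphisms $F(\Lambda_x/\mathfrak n_x^j)\cong\Lambda_y/\mathfrak n_y^j$. Taking endomorphisms gives a ring isomorphism $\psi:\Lambda_x\to\Lambda_y$, which induces $F$ on these finite length modules. The completion of an object at $x$ is the limit of its quotients supported at $x$. Therefore the completion $P$ of $L_\sigma(F(\cS_n))$ at $y$ is $\psi$-semilinearly isomorphic to $\cS_n\otimes\widehat\cO_x$.

The ideal $(\xi_1,\dots,\xi_d)$ is the smallest two-sided ideal with commutative, $p$-torsion free quotient, since $[\xi_i,\phi]=a\xi_i$. So $\psi$ preserves it.

The centre of $\Lambda_x$ is $\widehat\cO_x$. Indeed, a series commuting with $\phi$ has the form $f(\phi)$. If it also commutes with $\xi_1$, then $f(\phi-a)=f(\phi)$, so $f(p^ma)=f(0)$ for all $m$. A first nonzero coefficient of $f-f(0)$ would then be divisible by every $p^m$. Hence $f$ is constant. It follows that $\psi(\widehat\cO_x)=\widehat\cO_y$.

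We conclude that $J^nP=0$, that $P/JP$ is free of rank one, and that $P$ has the same rank as $\cS_n$. Nakayama's lemma gives a surjection $\cS_n\otimes\widehat\cO_y\to P$, which is bijective by comparing ranks.
\end{proof}

\begin{prop}\label{Prop-nec}
Suppose that there is an equivalence $F:\HIG_N(\X)\to\Cr_N(\X)$ with $\X$ projective, or an equivalence of the corresponding Zariski stacks with $\X$ arbitrary. If $F$ is exact or $d\ge2$, then $\kappa_N=0$.
\end{prop}
\begin{proof}
We may assume $d\ge1$ and $N\ge2$, as otherwise $\cQ_N=0$. Let $n\le N$ be finite, and let $(\cH,L)$ correspond to $F(\cS_n)$. Apply Lemmas \ref{Lem-ext} and \ref{Lem-inv} to $\X$ in the first case, and to its affine opens in the second. They show that each $L_\sigma$ is invertible over $\cS_n$.

The line bundle $L_\sigma/JL_\sigma\subset\cH/J\cH$ is independent of $\sigma$. Locally choose a generator $\bar v$, and write $\phi\bar v=r\bar v$. As $\phi-r$ acts by $-ja$ on $J^j\cH/J^{j+1}\cH$, there is a unique lift $v\in\cH$ of $\bar v$ with $\phi v=rv$. Then
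\[L_\sigma=\cS_n\,g_\sigma v\]
for some $g_\sigma\in\cS_n\ip$ with constant term $1$. Up to multiplication by $1+J\cS_n$, this element is unique and independent of $\bar v$.

By \eqref{Equ-conj}, stability under $\phi$ means that $aD\log g_\sigma\in\cS_n$. So $\ell(g_\sigma)\in\cG_n$, and its class in $\cQ_n$ is well defined by Lemma \ref{Lem-Q}(2). Since $\ell(e(b))=b$, the rule $\sigma\mapsto\ell(g_\sigma)$ is a global equivariant map $\cP\to\cQ_n$. Thus $\kappa_n=0$.

If $N=\infty$, the surjections $F(\cS_{n+1})\to F(\cS_n)$ show that these maps are compatible. Their limit trivialises $\cP$.
\end{proof}

\subsection{Some typical examples}\label{SS-ex}
\begin{proof}[Proof of Proposition \ref{Intro-C}]
(1) For $2\le N\le p$, multiplication by $-a$ identifies $\cQ_N=a^{-1}\cT/\cT$ with $\cT/a$. Since $\partial_\Box E\equiv a$, the derivation $\partial_\Box$ induces a retraction of \eqref{Equ-KS} onto $\cO/a$. The retractions for $\Box'$ and $\Box$ differ by $\sum_i(\partial_{\Box'}\log t_i)\xi_i=-ac_0$. So $\cP_N$ is the torsor of splittings. If $\X$ comes from a smooth $\X_0$ over $\mathrm W(k)$, the differentials of $\X_0$ provide a splitting.

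\smallskip
(2) The model is the quotient by $z\mapsto\pi^mz$ of the infinite chain
\[\widetilde\X=\bigcup_{j\in\mathbb Z}\Spf\,\cO_K\langle\pi^{j+1}/z,\ z/\pi^j\rangle.\]
Let $\Box_j$ be the chart $T_0=\pi^{j+1}/z$, $T_1=z/\pi^j$. Put $\xi=z\partial_z$ and $b=(\xi/a,0,0,\dots)$. For $\Box=\Box_j$ and $\Box'=\Box_{j+1}$, we can take $t_1=uT_1'$ in \eqref{Equ-c}. This gives $c(\Box_{j+1},\Box_j)=-b$. So the sections $jb+[\Box_j]$ glue to a section of $\cP$ on $\widetilde\X$, which the deck transformation translates by $\pm mb$.

We have $\rH^0(\widetilde\X,\cO/\pi^l)=\cO_K/\pi^l$ for all $l$. By Lemma \ref{Lem-Q}(3) and induction, every section of $\cQ_N$ on $\widetilde\X$ is represented by constant multiples of the $\xi^{p^n}$, and is therefore invariant. Thus $\cP_N$ has an invariant section if and only if $mb=0$ in $\cQ_N$. This means that $\exp(m\xi/a)$ is integral in degrees $<N$. The last assertion follows from $\sup_jv_p(j!)/j=\frac1{p-1}$.

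\smallskip
(3) We adapt the classical proof that Frobenius does not lift on such a curve (cf.\ \cite{Ray}). The dualizing sheaf $\omega=\Omega/\pi$ of the connected reduced curve $\X_k$ is nef and has positive degree. So $\rH^0(\omega^{-j})=0$ for $j\ge1$.

Suppose that $\sigma\in\cP_{p+1}(\X)$. For each chart, write $[\Box]=b^\Box+\sigma$ with $b^\Box=(b_0^\Box,b_1^\Box)\in\cG_{p+1}$. By Lemma \ref{Lem-Q}(1),
\begin{equation}\label{Equ-cob}
c_1+b_1^\Box-b_1^{\Box'}=x_0^p+px_1\qquad\text{with }x_0\in\cS^1,\ x_1\in\cS^p.
\end{equation}
So the $b_1^\Box$ glue to a section of $a^{-1}\cS^p/\cS^p$. This sheaf is an iterated extension of copies of $\omega^{-p}$, so the section vanishes. Hence every $b_1^\Box$ is integral.

Let $\nabla$ be the canonical connection on $\omega^{-p}$, which kills $p$-th powers. Put $\zeta_\Box=\xi_1^p\otimes\dlog T_1\in\omega^{-p}\otimes\omega$. In the log differentials of $\fS_{\Box'}$ over $\fS$, write $\dlog t_1=v\,\dlog T_1'$, so that $\xi_1'=v\xi_1$. Apply $\varphi$, divide by $p$, and reduce modulo $(p,u)$. We obtain
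\[v^p\,\dlog T_1'=\dlog T_1+d\,\delta_{\log}(t_1).\]
Let $\mu\in k^\times$ be the residue of $\overline{\varphi(E)}/p$. By \eqref{Equ-c}, the last equation says that $\zeta_{\Box'}-\zeta_\Box=-\mu\nabla c_1$. By \eqref{Equ-cob}, the sections $\zeta_\Box+\mu\nabla b_1^\Box$ therefore glue to a section of $\omega^{1-p}$, which must vanish. Then $\dlog T_1$ is exact. This is impossible, since its image under the Cartier operator is nonzero on the smooth locus.

\smallskip
(4) Restrict to $\X\times\widehat{\mathbb G}_m^n$, and use products of charts of $\X$ with the standard coordinates. By \eqref{Equ-c}, the resulting cocycle is the pullback of that of $\X$. Now restrict to $\X\times\{1\}$, and apply the map of symmetric algebras which kills the tangent directions of $\mathbb G_m^n$. This carries $\kappa_N(\X\times\mathbb P^n)$ to $\kappa_N(\X)$.
\end{proof}

\begin{rmk}
In (2), all the Frobenius terms $c_n$ with $n\ge1$ vanish, and yet $\kappa_2\ne0$ whenever $a\nmid m$. Here the obstruction comes entirely from the Sen operator.
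\end{rmk}

\end{document}
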